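\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{remark*}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\jac}{\mathbf r}

\begin{document}
\title{Symplectic Periods on Quaternionic General Linear Groups}
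\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field. We determine the irreducible unitary representations of $\GL_n(D)$ that have a functional invariant under the quaternionic form of $\Sp_{2n}$. This solves the classification problem of Prasad and Verma, in every residue characteristic.

Over $\R$ we show that the Jacquet--Langlands transfer of a unitary representation with a symplectic period again has one. Over a number field we prove that a cuspidal representation of $\GL_n(D)$ has a symplectic period if and only if its transfer is not cuspidal.
\end{abstract}
\maketitle

\section{Introduction}

A representation of a group $G$ is \textbf{distinguished} by a subgroup $H$ if its space of smooth vectors carries a non-zero $H$-invariant functional, which is required to be continuous in the archimedean case. Such functionals are the local counterparts of periods of automorphic forms. For the pair $(\GL_{2n}(F),\Sp_{2n}(F))$ over a local field $F$ of characteristic zero, the distinguished unitary representations are known. Write $\times$ for normalized parabolic induction, and $U(\delta,k)$ for the Speh representation built from $k$ copies of a discrete series representation $\delta$.

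\begin{theorem*}[\cite{OS07,OS08,GOSS,AOS}]
An irreducible unitary representation of $\GL_{2n}(F)$ is $\Sp_{2n}(F)$-distinguished if and only if it is a product of twists of representations $U(\delta,2k)$.
\end{theorem*}

For $F=\R$, Gourevitch, Sahi and Sayag \cite{GSS} constructed the functional on $U(\delta,2k)$ by a local method. Here we apply their method to the inner form of the pair.

Let $F$ be $p$-adic, let $D$ be the quaternion division algebra over $F$, and put $G_n:=\GL_n(D)$. Up to equivalence $D^n$ has one non-degenerate Hermitian form. Its isometry group $H_n$ is the non-split inner form of $\Sp_{2n}(F)$. Verma \cite{Ver18} proved multiplicity one for $(G_n,H_n)$ and found that, unlike in the split case, some cuspidal representations are distinguished. He asked for the classification of the distinguished unitary representations, and recorded conjectures of Prasad on it. The tempered case was treated recently in \cite{Ver26}, where it is also pointed out that the unitary conjecture is incorrect as first stated.

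To give the answer we recall the unitary dual of $G_n$ (\cite{Tad90,Sec,BHLS}). Let $\nu:=|\Nrd|$. For a unitary cuspidal $\rho$ there is a unique $s=s(\rho)>0$ such that $\rho\nu^s\times\rho$ is reducible. It is $1$ if the Jacquet--Langlands transfer of $\rho$ is cuspidal, and $2$ otherwise. Let $\St_a(\rho)$ be the unitary generalized Steinberg representation built from $a$ twists of $\rho$, and let $u_\rho(a,k)$ be the Langlands quotient of
$$\St_a(\rho)\nu^{s(k-1)/2}\times\St_a(\rho)\nu^{s(k-3)/2}\times\dots\times\St_a(\rho)\nu^{s(1-k)/2}.$$
We let $u_\rho(0,k)$ be the trivial representation of $G_0$. The irreducible unitary representations are the products
\begin{equation}\label{=prod}
u_{\rho_1}(a_1,k_1)\nu^{t_1}\times\dots\times u_{\rho_m}(a_m,k_m)\nu^{t_m},\qquad t_i\in\R,\quad |t_i|<s(\rho_i)/2,
\end{equation}
whose multiset of factors is stable under $t\mapsto -t$. It follows that every product \eqref{=prod}, symmetric or not, is irreducible and independent of the order of the factors.

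By a \textbf{block} we mean one of the following representations, where $a,k\geq1$:
\begin{enumerate}[(I)]
\item $u_\rho(a,2k)$, with $s(\rho)=1$;
\item $u_\rho(a,k)\times u_\rho(a-1,k)$, with $s(\rho)=2$;
\item $u_\rho(a,k)\nu^{1/2}\times u_\rho(a,k)\nu^{-1/2}$, with $s(\rho)=2$.
\end{enumerate}

\begin{introtheorem}\label{thm:A}
Let $F$ be any finite extension of $\mathbb Q_p$. An irreducible unitary representation of $G_n$ is $H_n$-distinguished if and only if it has the form $B_1\nu^{t_1}\times\dots\times B_r\nu^{t_r}$, where the $B_i$ are blocks and the $t_i$ are real.
\end{introtheorem}

By \cite{Tad06,Bad}, the blocks are exactly the Jacquet--Langlands transfers of the representations $U(\delta,2k)$. So the transfer of a distinguished unitary representation is distinguished. This also holds over $\R$.

\begin{introtheorem}\label{thm:B}
The transfer to $\GL_n(\bH)$ of an irreducible unitary $\Sp_{2n}(\R)$-distinguished representation of $\GL_{2n}(\R)$ is distinguished by $\Sp(\lceil n/2\rceil,\lfloor n/2\rfloor)$.
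\end{introtheorem}

One step in the proof of Theorem \ref{thm:A} has a global version, which gives the following.

\begin{introtheorem}\label{thm:C}
Let $D$ be a quaternion division algebra over a number field $E$, and let $\pi$ be a cuspidal automorphic representation of $\GL_n(D_\A)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a non-degenerate Hermitian form $x$ on $D^n$, with isometry group $H_x$, such that $\int_{H_x(E)\backslash H_x(\A)}\varphi(h)\,dh\neq0$ for some $\varphi\in\pi$.
\item The Jacquet--Langlands transfer of $\pi$ to $\GL_{2n}(\A)$ is not cuspidal.
\end{enumerate}
\end{introtheorem}

\begin{remark*}
Over $\R$ we prove only the existence of functionals, not a classification. Globally we do not treat the residual spectrum of $\GL_n(D_\A)$.
\end{remark*}

\subsection{Related results}
Verma \cite{Ver18} proved the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:C}, and showed by a global argument that a cuspidal $\rho$ with $s(\rho)=1$ is not distinguished. We use the latter result and his multiplicity one theorem.

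Prasad conjectured that a discrete series representation of $G_n$ is distinguished exactly when it is cuspidal with $s(\rho)=2$. In odd residue characteristic this was proved by S\'echerre and Stevens \cite{SS} for cuspidal representations, and by Matringe, S\'echerre, Stevens and Suzuki \cite{MSSS} in general. The closest earlier work is \cite{Ver26}, which describes the distinguished tempered representations in terms of the distinguished cuspidal ones. Families of ladder representations, unitary representations and Zelevinsky modules are studied in \cite{SV,Sha}. We do not use these results. Theorem \ref{thm:A} contains the discrete series and tempered cases, also for $p=2$.

The pairing of factors in (II) resembles the relevance condition in the non-tempered Gan--Gross--Prasad conjecture, with the two copies of $\mathrm{SL}_2$ exchanged. For general linear groups that conjecture was proved by Gurevich \cite{Gur} in one direction and by Chan \cite{Cha22} in full. From these papers we take the idea of removing an extreme Speh factor. Proposition \ref{prop:ff} is due to Chan \cite{Cha22,Cha24}. We include a proof based on the method of Kang, Kashiwara, Kim and Oh \cite{KKKO}.

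The computation of a truncated period in \S\ref{sec:global} follows Jacquet and Rallis \cite{JR}. Matringe, Offen and Yang \cite{MOY} use Eisenstein series on the doubled group in a similar way for linear, twisted linear and Galois periods.

\subsection{Structure of the proof}
The method of \cite{GSS} has three parts. One presents a Speh representation through an induced representation on which no invariant functional is supported off the open cell. One produces a functional as the principal part of a meromorphic family. Finally, one uses the first part to decide whether this functional survives on the image of an intertwining operator.

In \S\ref{sec:open} we show that the first part applies to products of Zelevinsky segments in increasing order. In decreasing order, the closed orbit can carry a functional. When $s(\rho)=2$ we find a representation that can be induced in both orders. Its closed orbit functional must then be non-zero on the open orbit for the other order, and this shows that $u_\rho(1,k)$ is distinguished.

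In \S\ref{sec:con} we construct functionals on all the blocks. In \S\ref{sec:non} we prove the converse by removing one block at a time. This needs a cancellation property, whose proof is postponed to \S\ref{sec:ff}. Theorem \ref{thm:A} follows from Propositions \ref{prop:exist}, \ref{prop:one} and \ref{prop:two}.

Theorem \ref{thm:B} is proved in \S\ref{sec:real}, where a Riesz distribution replaces the power of the Pfaffian used in \cite{GSS}. Theorem \ref{thm:C} is proved in \S\ref{sec:global}.

\section{Preliminaries}

\subsection{Notation}
Until the end of \S\ref{sec:ff} the field $F$ is $p$-adic, and representations are smooth and of finite length. Put $\Per(\pi):=\Hom_{H_n}(\pi,\C)$. This space does not change when $\pi$ is twisted by a power of $\nu$. Let $g^*$ be the conjugate transpose of $g$. For irreducible $\pi$, the representation $g\mapsto\pi(g^{*-1})$ is the contragredient $\pi^\vee$ (\cite{MS}).

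For unitary cuspidal $\rho$ and real $x$, the \emph{exponent} of $\rho\nu^x$ is $x$, and its \emph{line} is $\rho\nu^{x+s(\rho)\Z}$. We denote by $\supp\pi$ the set of cuspidal representations that occur in the cuspidal supports of the constituents of $\pi$.

Let $\jac_{r,m-r}$ be the normalized Jacquet functor of $G_m$ for the block upper triangular parabolic subgroup. A \emph{cut} of $\sigma$ is an irreducible subquotient $\alpha\otimes\beta$ of some $\jac_{r,m-r}(\sigma)$, $0\leq r\leq m$. We call $\alpha$ a \emph{left piece} and $\beta$ a \emph{right piece}. A piece is \emph{empty} if it is a representation of $G_0$.

For an irreducible representation $\alpha$ of $G_r$ put
$$\partial_\alpha\sigma:=(\jac_{m-r,r}(\sigma)\otimes\alpha^\vee)_{G_r}.$$
This is a representation of $G_{m-r}$ with support in $\supp\sigma$. It is zero unless $\alpha$ is a right piece of $\sigma$. By Frobenius reciprocity,
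\begin{equation}\label{=adj}
\Hom(\sigma,\tau\times\alpha)=\Hom(\partial_\alpha\sigma,\tau).
\end{equation}

\subsection{Speh representations}
We call the real twists of $u_\rho(a,k)$ \emph{Speh representations}, and the real twists of $u_\rho(1,k)$ \emph{strings of length $k$}. Strings are the representations attached to segments in the Zelevinsky classification. A product of strings is \emph{increasing} if the lowest exponents of the factors do not decrease from left to right.

Fix $\rho$, and write $s=s(\rho)$ and $u(a,k)=u_\rho(a,k)$. In the Langlands classification, $u(a,k)\nu^t=L(\Delta_1,\dots,\Delta_k)$, where the $\Delta_i$ are segments of length $a$ and $\Delta_{i+1}=\Delta_i\nu^s$.

\begin{theorem}\label{thm:Speh}
\begin{enumerate}[(i)]
\item The Jacquet modules $\jac_{r,m-r}$ of $u(a,k)\nu^t$ are semisimple. Its cuts are
$$L(\Delta_1^+,\dots,\Delta_k^+)\otimes L(\Delta_1^-,\dots,\Delta_k^-),$$
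where each $\Delta_i$ is divided into an upper part $\Delta_i^+$ and a lower part $\Delta_i^-$, possibly empty, with $|\Delta_1^-|\leq\dots\leq|\Delta_k^-|$.
\item If the supports of two Speh representations are nested, or lie on different lines, then their product is irreducible and the two factors commute.
\item An irreducible product of representations $u(a_i,k_i)\nu^{t_i}$ is a quotient of an increasing product of strings, with $a_i$ strings of length $k_i$ for each $i$.
\item $u(1,k)$ is the quotient of $\rho\nu^{s(k-1)/2}\times\dots\times\rho\nu^{s(1-k)/2}$ by the sum of the $k-1$ subrepresentations in which two adjacent factors are replaced by a twist of $\St_2(\rho)$.
\item $u(a,k)$ is the quotient of $u(1,k)\nu^{s(1-a)/2}\times\dots\times u(1,k)\nu^{s(a-1)/2}$ by the sum of the $a-1$ subrepresentations in which two adjacent factors are replaced by a twist of $u(1,k+1)\times u(1,k-1)$.
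\end{enumerate}
\end{theorem}

For split groups, (i) is proved in \cite{KL}, and (iii) and (iv) come from the Zelevinsky classification \cite{Zel}. Part (v) is the image of \cite[Theorem 1]{LM14} under the Iwahori--Matsumoto involution. These statements pass to $G_n$ through the Hecke algebra isomorphisms of \cite{Sec,BHLS}, which respect parabolic induction; see also \cite{LM16}. For (ii) see \cite{Tad14,LM16}.

We note two consequences of (i). First, a non-empty left piece of a string contains its lowest exponent, and a non-empty right piece contains its highest exponent. Second, a Speh representation has exactly one cuspidal right piece, the bottom of $\Delta_k$. We call it the \emph{last term}. Its exponent is $l+s(k-1)$, where $l$ is the lowest exponent. By transitivity of Jacquet functors, two Speh representations with a common non-empty right piece have the same last term.

\subsection{Invariant functionals}

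\begin{theorem}[\cite{Ver18}]\label{thm:Ver}
If $\pi$ is irreducible then $\dim\Per(\pi)\leq1$. If $\rho$ is cuspidal and $s(\rho)=1$ then $\Per(\rho)=0$.
\end{theorem}

The next lemma is the geometric lemma for our pair (cf.\ \cite{Off}).

\begin{lemma}\label{lem:geo}
Let $\sigma$ be an irreducible representation of $G_m$ and $\sigma'$ a representation of $G_{m'}$. Call a cut $\alpha\otimes\beta$ of $\sigma$ \emph{relevant} if $\beta$ and $\partial_{\alpha\nu^{-1}}\sigma'$ are both distinguished.
\begin{enumerate}[(i)]
\item If $\sigma\times\sigma'$ is distinguished then some cut is relevant.
\item If no cut with non-empty $\alpha$ is relevant, then restriction to the open orbit embeds $\Per(\sigma\times\sigma')$ in $\Per(\sigma)\otimes\Per(\sigma')$.
\item Suppose that $\sigma'$ is irreducible, and that a Jacquet module of $\sigma$ has a quotient $\sigma'\nu\otimes\beta$ with $\beta$ distinguished. Then $\sigma\times\sigma'$ is distinguished. In particular $\sigma'\nu\times\sigma'$ is distinguished.
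\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=m+m'$. By Witt's theorem, the $H_n$-orbit of an $m$-dimensional subspace $W\subset D^n$ is determined by the dimension $r$ of $R:=W\cap W^\perp$, and $0\leq r\leq\min(m,m')$. Hence $\sigma\times\sigma'$ has an $H_n$-stable filtration with graded pieces $V_r$. The piece $V_0$ of the open orbit is a subspace, and the piece $V_{\min(m,m')}$ of the closed orbit is a quotient.

The stabilizer of $W$ is $(G_r\times H_{m-r}\times H_{m'-r})\ltimes U$, where $U$ is the unipotent radical of the stabilizer of $R$ in $H_n$. An element $(g,h,h')$ acts on the successive quotients of $0\subset R\subset W\subset R^\perp\subset D^n$ by $(g,h,h',g^{*-1})$. The image of $U$ in $G_m\times G_{m'}$ is the product of the unipotent radicals of types $(r,m-r)$ and $(m'-r,r)$.

The modulus character of the stabilizer is $\nu(g)^{2n-2r+1}$. The square root of the modulus character of the parabolic subgroup of type $(r,m-r,m'-r,r)$ restricts to $\nu(g)^{2n-2r}$. By Frobenius reciprocity, $\Hom_{H_n}(V_r,\C)$ is therefore the space of functionals on
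$$\jac_{r,m-r}(\sigma)\otimes\jac_{m'-r,r}(\sigma')$$
that transform by $\nu(g)$ under $(g,h,h',g^{*-1})$. If the first Jacquet module is replaced by a cut $\alpha\otimes\beta$, this space becomes $\Per(\beta)\otimes\Per(\partial_{\alpha\nu^{-1}}\sigma')$. This gives (i) and (ii). In (iii) we have $r=m'$, which is the closed orbit.
\end{proof}

\begin{theorem}[\cite{BD}, see also \cite{Off}]\label{thm:mero}
Let $\ell\in\Per(\sigma)$ and $\ell'\in\Per(\sigma')$ be non-zero. There is a meromorphic family $J(z)\in\Per(\sigma\nu^{z/2}\times\sigma'\nu^{-z/2})$ whose restriction to the open orbit is given by $\ell\otimes\ell'$. Its principal part at $z=0$, that is, its lowest non-zero Laurent coefficient, is a non-zero element of $\Per(\sigma\times\sigma')$.
\end{theorem}

Thus products of distinguished representations are distinguished.

\section{Restriction to the open orbit}\label{sec:open}

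\begin{lemma}\label{lem:rigid}
If an increasing product of strings is distinguished, then so is each of the strings.
\end{lemma}
\begin{proof}
Let $l$ be the lowest exponent of the first string, and let $\alpha$ be a non-empty left piece of it. Then $\alpha\nu^{-1}$ has the exponent $l-1$, which does not occur in the other strings. Apply Lemma \ref{lem:geo}(ii) and induction.
\end{proof}

\begin{prop}\label{prop:string}
If $s(\rho)=2$ then $u_\rho(1,k)$ is distinguished for every $k$. In particular $\rho$ is distinguished.
\end{prop}
\begin{proof}
Put $\zeta=u_\rho(1,k)$. By Lemma \ref{lem:geo}(iii), $\zeta\nu\times\zeta$ is distinguished. Since $s(\rho)=2$, the two factors lie on different lines, so $\zeta\nu\times\zeta\simeq\zeta\times\zeta\nu$. The latter product is increasing, and Lemma \ref{lem:rigid} applies.
\end{proof}

\begin{lemma}\label{lem:St}
If $s(\rho)=2$ then $\St_2(\rho)$ is not distinguished.
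\end{lemma}
\begin{proof}
Let $I(z)=\rho\nu^{z/2}\times\rho\nu^{-z/2}$, and let $J(z)$ be the family of Theorem \ref{thm:mero}. For $z$ near $\pm2$, Lemma \ref{lem:geo}(ii) embeds $\Per(I(z))$ in $\Per(\rho)\otimes\Per(\rho)$, which is one-dimensional. The principal part of $J$ at a pole vanishes on the open orbit. Hence $J(z)$ is holomorphic near $\pm2$, and it spans $\Per(I(z))$ there.

Let $M(z):I(z)\to I(-z)$ be the standard intertwining operator. It is holomorphic near $\pm2$, so $J(-z)\circ M(z)=c(z)J(z)$ with $c$ holomorphic there. Then $c(z)c(-z)$ equals the scalar $M(-z)M(z)$. This scalar has a simple zero at $z=2$, because the poles of the Harish-Chandra $\mu$-function for cuspidal data on a maximal Levi subgroup are simple (\cite{Sil}).

The image of $M(-2)$ is $\St_2(\rho)\subset I(2)$, and the quotient is $u_\rho(1,2)$. The quotient is distinguished by Proposition \ref{prop:string}. So $J(2)$ factors through it, and $c(-2)=0$. Similarly, the cokernel of $M(2)$ is $\St_2(\rho)$. If it were distinguished we would have $c(2)=0$ as well, and the zero would be at least double.
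\end{proof}

\begin{cor}\label{cor:line}
Let $s(\rho)=2$, and let $\beta=L(\Delta_1,\dots,\Delta_k)$ be supported on one line of twists of $\rho$. If $\beta$ is distinguished then $|\Delta_i|\leq1$ for all $i$.
\end{cor}
\begin{proof}
Twisting by $\nu^{-1}$ moves the line to a different one. So Lemma \ref{lem:geo}(ii) applies to any product supported on the line, and the irreducible factors of a distinguished product are distinguished. The standard module of $\beta$ is distinguished, hence so is $\St_{|\Delta_i|}(\rho)$ for each $i$. For $a\geq2$, $\St_a(\rho)$ is a quotient of a product of twists of $\St_2(\rho)$ and $\St_{a-2}(\rho)$. By Lemma \ref{lem:St} it is not distinguished.
\end{proof}

\section{Construction of the invariant functionals}\label{sec:con}

\begin{lemma}\label{lem:even}
If $s(\rho)=1$ then $u_\rho(1,k)$ is distinguished if and only if $k$ is even.
\end{lemma}
\begin{proof}
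Put $\rho_i=\rho\nu^i$. The $\rho_i$ are not distinguished, by Theorem \ref{thm:Ver}. Let $\delta_i$ be the Steinberg quotient of $\rho_{i-1}\times\rho_i$. It is not distinguished, by Lemma \ref{lem:rigid}. Its only cut with two non-empty pieces is $\rho_i\otimes\rho_{i-1}$.

Suppose that $\supp\tau\subset\{\rho_1,\dots,\rho_{k-2}\}$. Then $\partial_{\rho_{k-1}}(\rho_{k-1}\times\tau)=\tau$. So Lemma \ref{lem:geo}(i) gives
\begin{equation}\label{=peel}
\Per(\rho_k\times\rho_{k-1}\times\tau)\neq0\ \Longrightarrow\ \Per(\tau)\neq0.
\end{equation}
Hence for odd $k$ the product $\rho_k\times\dots\times\rho_1$ is not distinguished, and neither is its quotient, the string.

Let $k$ be even. Then $\rho_k\times\dots\times\rho_1$ is distinguished, by Lemma \ref{lem:geo}(iii) and Theorem \ref{thm:mero}. By Theorem \ref{thm:Speh}(iv), it suffices to show that no subrepresentation
$$K_i=\rho_k\times\dots\times\rho_{i+1}\times\delta_i\times\rho_{i-2}\times\dots\times\rho_1$$
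is distinguished. By \eqref{=peel} we may assume that $i=k$ or $i=k-1$. We apply Lemma \ref{lem:geo}(i) with $\sigma$ the first factor. In both cases a relevant cut must have an empty right piece. If $i=k$, the product of the other factors would have the right piece $\delta_{k-1}$, but $\rho_{k-1}$ is not in its support. If $i=k-1$, it would have the right piece $\rho_{k-1}$. But $\rho_{k-1}$ occurs only in $\delta_{k-1}$, and is not a right piece of it.
\end{proof}

\begin{prop}\label{prop:exist}
Every product of twists of blocks is distinguished.
\end{prop}
\begin{proof}
By Theorem \ref{thm:mero} it suffices to treat one block.

(I) Let $s(\rho)=1$ and let $k$ be even. The product of strings in Theorem \ref{thm:Speh}(v) is distinguished, by Lemma \ref{lem:even} and Theorem \ref{thm:mero}. Each of the $a-1$ subrepresentations listed there is an increasing product containing a string of odd length. By Lemmas \ref{lem:rigid} and \ref{lem:even}, the functional vanishes on all of them. So it descends to $u_\rho(a,k)$.

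(II) Take $|\Delta_i^-|=1$ for all $i$ in Theorem \ref{thm:Speh}(i). We see that
\begin{equation}\label{=cut}
u_\rho(a-1,k)\nu\otimes u_\rho(1,k)\nu^{1-a}
\end{equation}
is a direct summand of a Jacquet module of $u_\rho(a,k)$. Apply Proposition \ref{prop:string} and Lemma \ref{lem:geo}(iii).

(III) This is the last assertion of Lemma \ref{lem:geo}(iii).
\end{proof}

\section{Non-existence of invariant functionals in the other cases}\label{sec:non}

Let $\pi$ be a distinguished product of the form \eqref{=prod}. Group its factors according to $\rho_i$. By Lemma \ref{lem:geo}(ii), the product of each group is distinguished. So we may assume that all the $\rho_i$ are equal to one $\rho$, which we omit from the notation.

\begin{prop}\label{prop:one}
If $s(\rho)=1$ then all the $k_i$ are even.
\end{prop}
\begin{proof}
Combine Theorem \ref{thm:Speh}(iii) with Lemmas \ref{lem:rigid} and \ref{lem:even}.
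\end{proof}

For a Speh representation $v$, let $\cC_v$ be the category of representations $\tau$ such that every element of $\supp\tau$ on the line of $v$ belongs to $\supp v$. The next two statements are proved in \S\ref{sec:ff}.

\begin{lemma}[cf.\ \cite{KKKO}]\label{lem:sand}
Let $X\subset\pi_1\times\pi_2$ and $Y\subset\pi_2\times\pi_3$ be subrepresentations with $X\times\pi_3\subset\pi_1\times Y$. Then there is a subrepresentation $\kappa\subset\pi_2$ with $X\subset\pi_1\times\kappa$ and $\kappa\times\pi_3\subset Y$.
\end{lemma}

\begin{prop}[cf.\ \cite{Cha22,Cha24}]\label{prop:ff}
The functor $\tau\mapsto\tau\times v$ is fully faithful on $\cC_v$.
\end{prop}

By \eqref{=adj} and Yoneda's lemma, it follows that
\begin{equation}\label{=cancel}
\partial_v(\tau\times v)\simeq\tau\qquad\text{for }\tau\in\cC_v.
\end{equation}

\begin{prop}\label{prop:two}
Let $s(\rho)=2$, and let $\pi$ be a product of representations $u_j=u(a_j,k_j)\nu^{t_j}$ with $|t_j|<1$. If $\pi$ is distinguished then it is a product of twists of blocks.
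\end{prop}

\begin{proof}
We use induction on the number of factors. Let $l_j$ and $h_j$ be the lowest and highest exponents of $u_j$. Then
$$l_j=t_j-(a_j+k_j-2),\qquad h_j=2t_j-l_j.$$
Among the factors with minimal $l_j$, choose one with maximal $t_j$. Call it $u=u(a,k)\nu^t$, and call its extreme exponents $l$ and $h$. Write $\pi=u\times\pi'$, and put
$$w:=u(a-1,k)\nu^t,\qquad v:=u\nu.$$
Both $u\times w$ and $u\times v$ are twists of blocks. It suffices to show that $\pi'$ is $\pi''\times w$ or $\pi''\times v$, where $\pi''$ is a distinguished product of some of the $u_j$.

\medskip\noindent\emph{Step 1: $\partial_w\pi'$ is distinguished.}
By Lemma \ref{lem:geo}(i), $u$ has a relevant cut $\alpha\otimes\beta$. The exponent $l-1$ does not occur in $\pi'$, so $l$ does not occur in $\alpha$. In the notation of Theorem \ref{thm:Speh}(i), $\Delta_1^-$ is therefore non-empty, and hence all the $\Delta_i^-$ are. By Corollary \ref{cor:line} they all have length one. So the cut is the twist of \eqref{=cut} by $\nu^t$, and $\alpha\nu^{-1}=w$.

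If $a=1$ then $w$ is empty and we are done. From now on $a\geq2$.

\medskip\noindent\emph{Step 2: the position of the other factors.}
The exponents of $w$ are $l+1,l+3,\dots,h-1$, and those of $v$ are $l+1,l+3,\dots,h+1$. Suppose that $u_j$ lies on the line of $v$. Then $l_j\in l+1+2\Z_{\geq0}$ and $t_j\in\{t-1,t,t+1\}$. Therefore
\begin{equation}\label{=pos}
h_j\leq h+1,\qquad\text{and}\qquad h_j\leq h-1\ \text{ unless }(l_j,t_j)=(l+1,t+1).
\end{equation}
In particular $\pi'\in\cC_v$.

Suppose instead that $u_j$ lies on the line of $u$. By the choice of $u$, either $l_j=l$ and $t_j\leq t$, or $l_j\geq l+2$ and $t_j\leq t+1$. In both cases $h_j\leq h$. So the exponent $h+2$ does not occur in $\pi$.

\medskip\noindent\emph{Step 3: the case where $v$ is one of the factors.}
Write $\pi'=\pi''\times v$. By Step 1 there is a non-zero map from $\partial_w\pi'$ to the smooth functions on $H_d\backslash G_d$, for the appropriate $d$. Let $\tau$ be its image. Then $\tau\in\cC_v$, and every representation with a non-zero map to $\tau$ is distinguished. By \eqref{=adj} we have an embedding $\pi'\subset\tau\times w$.

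Let $\zeta:=u(1,k)\nu^{t+a}$, a string with highest exponent $h+1$. Taking $|\Delta_i^+|=1$ in Theorem \ref{thm:Speh}(i), we see that $\zeta\otimes w$ is a direct summand of a Jacquet module of $v$. By second adjointness there is a surjection $w\times\zeta\to v$. Let $Y$ be its kernel, and consider
$$\pi'\times\zeta\ \subset\ \tau\times w\times\zeta\ \longrightarrow\ \tau\times v.$$
If this map were zero, Lemma \ref{lem:sand} would give $\kappa\subset w$ with $\pi'\subset\tau\times\kappa$ and $\kappa\times\zeta\subset Y$. The first inclusion forces $\kappa\neq0$ and the second forces $\kappa\neq w$. As $w$ is irreducible, the map is non-zero.

By Theorem \ref{thm:Speh}(ii), $v\times\zeta\simeq\zeta\times v$. So we have a non-zero map $\pi''\times\zeta\times v\to\tau\times v$. By Proposition \ref{prop:ff} there is a non-zero map $\pi''\times\zeta\to\tau$, and $\pi''\times\zeta$ is distinguished. Every non-empty right piece of $\zeta$ has the exponent $h+1$, while $h+2$ does not occur in $\pi''$. By Lemma \ref{lem:geo}(ii), $\pi''$ is distinguished.

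\medskip\noindent\emph{Step 4: the case where $v$ is not one of the factors.}
Let $u_j$ be a factor with $l_j=l+1$ and $k_j\neq k$. We claim that for every $\sigma$
\begin{equation}\label{=pass}
\partial_w(u_j\times\sigma)\simeq u_j\times\partial_w\sigma.
\end{equation}
By the geometric lemma of Bernstein and Zelevinsky, the Jacquet module of $u_j\times\sigma$ has the quotient $u_j\times\jac(\sigma)$, where $u_j$ is attached to the first factor of the Levi subgroup. The kernel is filtered by representations $(\alpha\times\alpha')\otimes(\beta\times\beta')$, where $\alpha\otimes\beta$ is a cut of $u_j$ with $\beta$ non-empty, and $\alpha'\otimes\beta'$ is a cut of $\sigma$. Coinvariants are right exact, so it suffices to see that $w$ is not a quotient of $\beta\times\beta'$. If it were, then $\beta$ would be a right piece of $w$, by second adjointness. Then $u_j$ and $w$ would have the same last term. Since their lowest exponents agree, this gives $k_j=k$, a contradiction.

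Write $\pi'=\pi_0\times\pi_1$, where $\pi_0$ is the product of all such factors $u_j$. By \eqref{=pass} and Step 1, $\pi_0\times\partial_w\pi_1$ is distinguished. In particular $\supp w\subset\supp\pi_1$.

A factor $u_j$ of $\pi_1$ with $l_j=l+1$ has $k_j=k$. So it equals $w$ if $t_j=t$, and $v$ if $t_j=t+1$. The second possibility is excluded, and \eqref{=pos} shows that $\pi_1\in\cC_w$.

We check that $w$ is a factor of $\pi_1$. If $t\leq0$, take a factor $u_j$ in which the exponent $l+1$ occurs. Then $l_j=l+1$, and $t_j\neq t-1$ because $t_j>-1$. So $u_j=w$. If $t>0$, take a factor $u_j$ in which $h-1$ occurs. Then $t_j\leq t$ and $2t_j-l_j\geq 2t-l-1$. This forces $t_j=t$ and $l_j=l+1$, so again $u_j=w$.

Thus $\pi_1=\pi_2\times w$, and $\partial_w\pi_1\simeq\pi_2$ by \eqref{=cancel}. Hence $\pi'':=\pi_0\times\pi_2$ is distinguished.
\end{proof}

\section{Proof of Proposition \ref{prop:ff}}\label{sec:ff}

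\begin{proof}[Proof of Lemma \ref{lem:sand}]
Let $\pi_i$ be a representation of $G_{n_i}$. Let $X_0\subset\pi_1\otimes\pi_2$ be the space of values at $1$ of the functions in $X$. Let $\kappa\subset\pi_2$ be the smallest subspace with $X_0\subset\pi_1\otimes\kappa$. It is a subrepresentation, and $X\subset\pi_1\times\kappa$.

Restrict the functions in $\pi_1\times\pi_2\times\pi_3$ to $1\times G_{n_2+n_3}$. After multiplication by a fixed power of $\nu$, this is a map to $\pi_1\otimes(\pi_2\times\pi_3)$. It sends $\pi_1\times Y$ into $\pi_1\otimes Y$. It sends $X\times\pi_3$ onto $X_0\times\pi_3$, because $G_{n_2+n_3}$ has closed image in the flag variety of type $(n_1+n_2,n_3)$. So $X_0\times\pi_3\subset\pi_1\otimes Y$. Applying all linear functionals on $\pi_1$, we get $\kappa\times\pi_3\subset Y$.
\end{proof}

\begin{lemma}\label{lem:R}
There are isomorphisms $R_\tau:\tau\times v\to v\times\tau$, natural in $\tau\in\cC_v$, such that $R_{\tau\times\tau'}=(R_\tau\times1)\circ(1\times R_{\tau'})$.
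\end{lemma}
\begin{proof}
The standard intertwining operators $M_\tau(z):\tau\times v\nu^z\to v\nu^z\times\tau$ are meromorphic in $z$, natural in $\tau$, and multiplicative in the same sense. For a cuspidal $\rho\in\cC_v$, the product $\rho\times v$ is irreducible by Theorem \ref{thm:Speh}(ii). So there is an integer $e(\rho)$ such that $z^{e(\rho)}M_\rho(z)$ is holomorphic and invertible at $z=0$.

We may assume that all constituents of $\tau$ have the same cuspidal support $\rho_1,\dots,\rho_d$. Use the twists $\rho_i\nu^{x_i}$ as coordinates. The completion of the Bernstein centre at this support consists of the power series in the $x_i$ that are invariant under permutations of indices with isomorphic $\rho_i$. It contains the coefficients of
$$f(z)=\prod_i(z-x_i)^{e(\rho_i)},$$
expanded in descending powers of $z$. Hence $f$ defines a Laurent polynomial $f_\tau(z)$ with coefficients in $\operatorname{End}(\tau)$. It is natural in $\tau$, and $f_{\tau\times\tau'}=f_\tau\times f_{\tau'}$. Put $R_\tau(z):=M_\tau(z)\circ(f_\tau(z)\times1)$.

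Suppose first that $\tau=\rho_1\nu^{x_1}\times\dots\times\rho_d\nu^{x_d}$, where $\rho\nu^x$ denotes the representation on $\rho\otimes\C[x]/(x^N)$. Then $R_\tau(z)$ is a composition of the operators $(z-x_i)^{e(\rho_i)}M_{\rho_i}(z-x_i)$. So it is holomorphic and invertible at $0$.

By Frobenius reciprocity, a general $\tau$ embeds in a finite direct sum of such products, with the $\rho_i$ in various orders. By naturality, $R_\tau(z)$ is holomorphic at $0$ and $R_\tau:=R_\tau(0)$ is injective. Its source and target have the same length, so it is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ff}]
Let $\tau\in\cC_v$ and let $X\subset\tau\times v$ be a subrepresentation. By naturality, $R_{\tau\times v}$ maps $X\times v$ onto $v\times X$. Since $v\times v$ is irreducible, $R_v$ is a non-zero scalar. Therefore $R_\tau(X)\times v=v\times X$ inside $v\times\tau\times v$. Lemma \ref{lem:sand} gives $\kappa\subset\tau$ with
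$$R_\tau(X)\subset v\times\kappa=R_\tau(\kappa\times v)\qquad\text{and}\qquad\kappa\times v\subset X.$$
Thus $X=\kappa\times v$.

Apply this to the graph of a map $\phi:\tau_1\times v\to\tau_2\times v$, which is a subrepresentation of $(\tau_1\oplus\tau_2)\times v$. Induction is exact and faithful, so $\kappa$ is the graph of a unique map $\psi:\tau_1\to\tau_2$, and $\phi=\psi\times1$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Construction of the invariant functional over $\R$}\label{sec:real}

In this section representations are Casselman--Wallach representations. For $m\geq1$ let $\delta_m$ be the $m$-dimensional irreducible representation of $\bH^\times/\R_{>0}$. Let $u_m$ be the Langlands quotient of
$$\delta_m\nu^{k-1/2}\times\delta_m\nu^{k-3/2}\times\dots\times\delta_m\nu^{1/2-k},$$
a representation of $\GL_{2k}(\bH)$.

Let $I(z)=\nu^{z/2}\times\nu^{-z/2}$ be induced from the parabolic subgroup of type $(k,k)$. We realize it on the smooth functions $f$ on quaternionic $2k\times k$ matrices $Y$ of rank $k$ that satisfy $f(Yg)=\nu(g)^{-2k-z}f(Y)$. The matrices $Y=\binom X1$ give the open cell of the Grassmannian. Let $\Box$ be the constant coefficient differential operator in $X$ with symbol $\Nrd$.

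\begin{theorem}[\cite{KS,Sah}]
The operator $\Box^m$ intertwines $I(-m)$ with $I(m)$. Its image is irreducible, and the highest weights of its $\Sp(2k)$-types are $(a_1,a_1,\dots,a_k,a_k)$ with $a_1\geq\dots\geq a_k\geq m-1$.
\end{theorem}

\begin{cor}
The image of $\Box^m$ is $u_m$.
\end{cor}
\begin{proof}
The Langlands quotient of $\delta_{m_1}\nu^{c_1}\times\dots\times\delta_{m_{2k}}\nu^{c_{2k}}$ has lowest $\Sp(2k)$-type with extremal weight $(m_i-1)_i$, and infinitesimal character $\{c_i\pm m_i/2\}$. So for the image of $\Box^m$ all the $m_i$ equal $m$. The infinitesimal character of $I(m)$ is $\{j\pm m/2\}$, where $j=k-\frac12,\dots,\frac12-k$. Hence the $c_i$ are these numbers $j$.
\end{proof}

\begin{prop}\label{prop:real}
The representation $u_m$ is $\Sp(k,k)$-distinguished.
\end{prop}
\begin{proof}
Let $H=\Sp(k,k)$ be the isometry group of $x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\det$ be the Moore determinant on Hermitian $k\times k$ matrices, so that $\det^2=\Nrd$. Put $p_+(Y):=\det(Y^*xY)$ if $Y^*xY$ is positive definite, and $p_+(Y):=0$ otherwise. Then $p_+$ is $H$-invariant and $p_+(Yg)=\nu(g)p_+(Y)$. Let $\Gamma_\Omega$ be the Gamma function of the cone of positive definite matrices. For $\re z$ large,
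$$J(z)(f):=\Gamma_\Omega(z-1)^{-1}\int f\,p_+^{\,z-2k}$$
is the integral of a density over the Grassmannian. It is an $H$-invariant functional on $I(z)$.

On the open cell $Y^*xY=X+X^*$. There $J(z)$ is the pullback under $X\mapsto X+X^*$ of the Riesz distribution $\mathcal R_{z-1}$. By \cite[Chapter VII]{FK}, the family $\mathcal R_\mu$ is entire and has Laplace transform $\det^{-\mu}$. In particular $\mathcal R_\mu\neq0$ for all $\mu$, and $\det(\partial)\mathcal R_\mu=\mathcal R_{\mu-1}$.

Every Hermitian matrix has the form $X+X^*$. By Witt's theorem, every $H$-orbit on the Grassmannian therefore meets the open cell. So finitely many $H$-translates of the cell cover the Grassmannian, and $J(z)$ extends to an entire family of $H$-invariant functionals.

On functions of $X+X^*$, the operator $\Box$ acts as a non-zero multiple of $\det(\partial)^2$. Hence on the open cell $J(m)\circ\Box^m$ is a non-zero multiple of the pullback of $\mathcal R_{-m-1}$. Thus $J(m)$ does not vanish on the image of $\Box^m$.
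\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The given representation is a product of twists of representations $U(\delta,2k)$. By \cite{BR}, the transfer respects products and twists. It takes $U(\delta,2k)$ to a character of $\GL_k(\bH)$ if $\delta$ is a character, and to a twist of some $u_m$ otherwise. A character is distinguished for every signature, and $u_m$ is distinguished for the signature $(k,k)$ by Proposition \ref{prop:real}. By the archimedean form of Theorem \ref{thm:mero} (\cite{CD}), a product of distinguished representations is distinguished for the sum of their signatures. The signatures of the characters can be chosen so that this sum is $(\lceil n/2\rceil,\lfloor n/2\rfloor)$.
\end{proof}

\section{Non-vanishing of global periods}\label{sec:global}

We prove Theorem \ref{thm:C}. We use the global correspondence of \cite{Bad,BR}, together with the multiplicity one and strong multiplicity one theorems proved there. For a group $S$ over $E$ write $[S]=S(E)\backslash S(\A)$. We may assume that the central character of $\pi$ is trivial on $\R_{>0}$.

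The implication (i)$\Rightarrow$(ii) is Verma's. At a split finite place $\pi_v$ is $\Sp_{2n}$-distinguished, hence not generic (\cite{HR}), and so the transfer is not cuspidal.

Now assume (ii), and suppose that all the periods in (i) vanish. Let $G=\GL_{2n}(D)$, let $P=MU$ be the parabolic subgroup of type $(n,n)$, and let $H$ be the isometry group of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Using the Iwasawa decomposition, put
$$\lambda(u\operatorname{diag}(g_1,g_2)k):=\tfrac12\log\big(\nu(g_1)/\nu(g_2)\big).$$
For $f$ in the automorphic representation induced from $\pi\otimes\pi$, put $f_z:=e^{z\lambda}f$. Let $\mathcal E(f,z)$ be the Eisenstein series of $f_z$, and let $M(z)$ be the intertwining operator.

\begin{lemma}\label{lem:hol}
$\mathcal E(f,z)$ and $M(z)f$ are holomorphic at $z=1$.
\end{lemma}
\begin{proof}
Otherwise the residues generate a representation in the discrete spectrum of $G$ (\cite{MW95}). Its transfer is discrete. So by \cite{MW89} its cuspidal support is a segment, and has no repeated term. On the other hand, by (ii) the cuspidal support of the transfer of $\pi$ is a segment $\Delta$ of length at least two. By the Jacquet--Shalika classification theorem, the transfer of the residue has cuspidal support $\Delta\nu^{1/2}+\Delta\nu^{-1/2}$. This has a repeated term.
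\end{proof}

Let $K_H$ be a maximal compact subgroup with $H(\A)=(P\cap H)(\A)K_H$. Let $[\GL_n(D)]^1$ be the part of the automorphic quotient where $\nu=1$, and put
$$\ell(f):=\int_{K_H}\int_{[\GL_n(D)]^1}f_1\big(\operatorname{diag}(g,g^{*-1})k\big)\,dg\,dk.$$

\begin{lemma}\label{lem:ell}
$\ell\neq0$.
\end{lemma}
\begin{proof}
The functions $\varphi(g^{*-1})$, $\varphi\in\pi$, form a cuspidal representation that agrees with $\pi^\vee$ at almost all places. So this is the space $\overline\pi$, and the inner integral is the invariant pairing on $\pi\otimes\pi^\vee$. Thus $\ell$ is a product of local integrals over the closed orbit. Each of them is non-zero, since smooth sections on a closed orbit extend to the Grassmannian. Almost all of them take the value $1$ on the spherical vector.
\end{proof}

Let $\Lambda^T$ be Arthur's truncation operator, with $T$ large. For $\re z$ large we have (\cite{Art})
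$$\Lambda^T\mathcal E(f,z)(g)=\sum_{\gamma\in P(E)\backslash G(E)}\phi(\gamma g),\qquad \phi:=f_z\,1_{\lambda\leq T}-(M(z)f)_{-z}\,1_{\lambda>T}.$$
The function $\phi$ decreases rapidly in the cuspidal variables. It is also $O(e^{-N|\lambda|})$, where $N$ tends to infinity with $\re z$. By the usual majorization of pseudo-Eisenstein series (\cite[\S II.1]{MW95}), $\sum_\gamma|\phi(\gamma g)|$ is bounded for $\re z$ large. Since $[H]$ has finite volume, we may unfold the integral over $[H]$.

We obtain a sum over the $H(E)$-orbits of $n$-dimensional subspaces $W\subset D^{2n}$. Let $r=\dim W\cap W^\perp$, and let $S$ be the stabilizer of $W$, which is described in the proof of Lemma \ref{lem:geo}.
\begin{itemize}
\item If $r=0$ then $S=H_x\times H_{x'}$ for two Hermitian forms on $D^n$. The height $\lambda$ is constant along $S(\A)$. So the inner integral over $[S]$ is a period of $\pi\otimes\pi$, and it vanishes by assumption.
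\item If $0<r<n$, the unipotent radical of $S$ maps onto the unipotent radical of a proper parabolic subgroup of $M$. The term vanishes by cuspidality.
\item If $r=n$ there is one orbit, with $S=P\cap H$. At $\operatorname{diag}(g,g^{*-1})$ we have $\lambda=\log\nu(g)$, $\delta_P^{1/2}=\nu(g)^{2n}$ and $\delta_S=\nu(g)^{2n+1}$.
\end{itemize}
Applying the Iwasawa decomposition of $H(\A)$ to the last term gives, for suitable measures,
$$\int_{[H]}\Lambda^T\mathcal E(f,z)(h)\,dh=\frac{e^{(z-1)T}}{z-1}\,\ell(f)-\frac{e^{-(z+1)T}}{z+1}\,\ell(M(z)f).$$
Truncated Eisenstein series decrease rapidly, locally uniformly in $z$ away from their poles. So the identity continues meromorphically. By Lemma \ref{lem:hol}, the left side and the last term are holomorphic at $z=1$. Hence $\ell(f)=0$ for all $f$, which contradicts Lemma \ref{lem:ell}. This proves Theorem \ref{thm:C}.\qed

\end{document}
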